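\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\T}{\mathcal T}

\begin{document}

\title{Face Pairings and Thurston Equation in a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Luo's theorem that a solution to Thurston
equation in a commutative ring yields a representation of the
fundamental group which is non-trivial on every loop edge. The
representation is written down by one formula, without a developing
map. A variant of the argument applies to non-commutative rings.
\end{abstract}

\maketitle

\section{Introduction}

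\subsection{Statement of results}
The gluing equations of Thurston \cite{Th} attached to a triangulated
3-manifold have integer coefficients, so they make sense in any ring.
F. Luo \cite{Luo} discovered that a solution in an arbitrary commutative
ring already forces the loop edges of the triangulation to be
homotopically non-trivial. The aim of this note is to prove his theorem
by a direct calculation. Throughout, rings have an identity $1\neq 0$.

\begin{thm}[Luo]\label{main}
Let $\T$ be a triangulation of a closed connected oriented 3-manifold
$M$, and let $R$ be a commutative ring. Each solution in $R$ to Thurston
equation on $\T$ gives a homomorphism
$\rho:\pi_1(M)\to PGL(2,R)$ such that $\rho(e)\neq 1$ for every edge $e$
of $\T$ which is a loop. So if there is such an edge, then
$\pi_1(M)\neq\{1\}$.
\end{thm}

The target group needs a comment. The first arXiv version of \cite{Luo}
writes $PSL(2,R)$. The construction there produces elements of
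$PGL(2,R)$, and this is how it is quoted in \cite{FGT} and \cite{Gi}.
If $PSL(2,R)$ is read literally, as the image of $SL(2,R)$ in
$PGL(2,R)$, then the statement is false (example \ref{lens}). It is true
when the values of the solution are squares, and hence always after a
finite extension of $R$ (proposition \ref{psl}).

For $R=\mathbf C$ the theorem is due to Segerman and Tillmann \cite{ST},
who build on Yoshida \cite{Yo}. The shortest argument we know in that
case is the one of Dunfield and Garoufalidis \cite[Lemma 3.5]{DG}. They
develop the tetrahedra on a tree-like cover, push the map down to the
universal cover, and extend it to the ends. To develop over a ring with
zero divisors, Luo introduces a homogeneous form of the equation and
studies the projective line over $R$. He then continues a map along paths
in the universal cover, proves that it is independent of the path, and
recovers $\rho$ from equivariance.

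The proof below needs none of these steps. We put a vector $v_i\in R^2$
at each corner $i$ of each tetrahedron. To a face pairing
$(i,j,k)\mapsto(i',j',k')$ we attach the matrix $g$ given by
\[
g\,v_i=\frac{\det(v_{j'},v_{k'})}{\det(v_j,v_k)}\;v_{i'} .
\]
Both halves of the theorem are read off from this formula. The product of
the matrices around an edge has two eigenvalues whose ratio is $1$ by
Thurston equation, so it is a scalar. The product along a loop edge moves
one vector of a basis to a multiple of the other, so it is not a scalar.
The only algebra used is Cramer's rule for $2\times2$ matrices, and the
only topology is the dual cell decomposition of $M$.

Several ingredients come from earlier work. That a holonomy over
$\mathbf C$ can be described by face pairings is classical; see \cite{ST},
\cite{GGZ}, and a remark inside the proof of \cite[Lemma 3.5]{DG}.
Following a corner through a chain of tetrahedra is taken from \cite{ST}
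and \cite{Luo}. Determinants over a ring are used for cross ratios in
\cite{Luo}, and the triples of vectors with sum zero in lemma \ref{face}
are the superbases of Conway \cite{Co}. The simplification is that the
explicit matrices replace both the developing map and the projective
geometry.

Luo also defines the equation over non-commutative rings, and leaves open
whether his theorem survives there. Our method shows that its topological
conclusion does, with $3\times3$ matrices in place of $2\times 2$ ones.
We have not found this in the literature. (A different non-commutative
ring, due to Kashaev, is studied in \cite{Mo}.)

\begin{thm}\label{noncomm}
Let $(M,\T)$ be as in theorem \ref{main}, and let $R$ be any ring. Each
solution in $R$ to Thurston equation on $\T$ gives a homomorphism
$\pi_1(M)\to GL(3,R)$ which is non-trivial on every edge that is a loop.
\end{thm}

\subsection{Organization of the paper}
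Notation is fixed in \S2. The matrices are defined in \S3, and theorem
\ref{main} is proved in \S4. The remaining sections are not needed for
that proof: \S5 proves theorem \ref{noncomm}, and \S6 treats $PSL(2,R)$.

\section{Preliminaries on triangulations and Thurston equation}

\subsection{Triangulations}
The triangulation $\T$ presents $M$ as the quotient of finitely many
disjoint oriented tetrahedra by orientation reversing affine \emph{face
pairings}. The inverse of a face pairing also counts as a face pairing.
We call the vertices of the disjoint tetrahedra \emph{corners}. Two
corners become the same vertex of $M$ exactly when a sequence of face
pairings carries one to the other.

An ordering $(i,j,k,l)$ of the corners of a tetrahedron is \emph{positive}
if it gives the orientation. A \emph{quad} is a pair of opposite edges of
a tetrahedron, and $q_{ij}$ is the quad containing the edge $ij$. The
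three quads are cyclically ordered by
$q_{ij}\to q_{ik}\to q_{il}\to q_{ij}$ for $(i,j,k,l)$ positive. (The
opposite convention amounts to reversing the orientation of $M$.)

Going once around an edge $e$ of $\T$, we meet tetrahedra, possibly with
repetitions, with positive orderings $(i_m,j_m,k_m,l_m)$, $m=1,\dots,n$.
Here the $i_mj_m$ are the edges identified to $e$, and we cross face
pairings
\begin{equation}\label{around}
\phi_m:(i_m,j_m,l_m)\mapsto(i_{m+1},j_{m+1},k_{m+1}),
\qquad m \bmod n .
\end{equation}

Let $K$ be the 2-skeleton of the cell decomposition dual to $\T$. Its
vertices are the centers of the tetrahedra, and its oriented edges
correspond to the face pairings. It has one 2-cell for each edge $e$,
attached along the loop \eqref{around}. Since $M$ is obtained from $K$ by
adding 3-cells, $\pi_1(M)=\pi_1(K)$. We multiply paths from right to left.

\subsection{Thurston equation}
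\begin{defn}[\cite{Luo}]\label{eqn}
A function $x$ from the set of quads to a ring $R$ \emph{solves Thurston
equation} if

(1) $1-x(q)$ is a unit with inverse $x(q')$ whenever $q\to q'$, and

(2) $x_1x_2\cdots x_n=1=x_n\cdots x_2x_1$ around every edge, where
$x_m=x(q_{i_mj_m})$.
\end{defn}

By (1), if $q\to q'\to q''$ and $a=x(q)$, then $a$ and $1-a$ are units, and
\begin{equation}\label{shapes}
x(q')=(1-a)^{-1},\qquad x(q'')=1-a^{-1}.
\end{equation}

\section{Vectors at corners and matrices at faces}

In this section and the next, $R$ is commutative and $x$ solves Thurston
equation in $R$. Given vectors $v_i\in R^2$ at the corners, write
$\br{i,j}=\det(v_i,v_j)$.

\begin{lem}\label{vectors}
In each tetrahedron the vectors can be chosen so that $\br{i,j}$ is a
unit for $i\ne j$, and so that for every positive ordering $(i,j,k,l)$,
\begin{equation}\label{cross}
x(q_{ij})=\frac{\br{i,k}\br{j,l}}{\br{i,l}\br{j,k}} .
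\end{equation}
\end{lem}

\begin{proof}
Number the corners so that $(0,1,2,3)$ is positive, let $a=x(q_{01})$, and
put
\[
v_0=(1,0)^t,\quad v_1=(0,1)^t,\quad v_2=(1,1)^t,\quad v_3=(a,1)^t .
\]
Then $\br{0,1}=\br{0,2}=\br{0,3}=1$, $\br{1,2}=-1$, $\br{1,3}=-a$ and
$\br{2,3}=1-a$ are units. Neither side of \eqref{cross} changes if
$(i,j,k,l)$ is replaced by $(j,i,l,k)$ or $(k,l,i,j)$, so we may take
$i=0$. For $(0,1,2,3)$, $(0,2,3,1)$ and $(0,3,1,2)$ the right side is $a$,
$1/(1-a)$ and $(a-1)/a$, as \eqref{shapes} requires.
\end{proof}

Fix such vectors. Any two of them in one tetrahedron form a basis of
$R^2$, and any three satisfy Cramer's rule
\begin{equation}\label{cramer}
\br{j,k}v_i+\br{k,i}v_j+\br{i,j}v_k=0 .
\end{equation}

\begin{lem}\label{face}
For each face pairing $\phi:i\mapsto i'$ there is a unique
$g_\phi\in GL(2,R)$ such that, for every labelling $i,j,k$ of the three
corners of the face,
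\begin{equation}\label{g}
g_\phi\,v_i=\frac{\br{j',k'}}{\br{j,k}}\,v_{i'} .
\end{equation}
Moreover $g_{\phi^{-1}}=g_\phi^{-1}$.
\end{lem}

\begin{proof}
The fraction in \eqref{g} is symmetric in $j$ and $k$. So \eqref{g} says
that $g_\phi$ sends the three terms of \eqref{cramer} to the corresponding
terms for $i',j',k'$. On each side the first two terms form a basis, so
exactly one invertible matrix matches them. It matches the third terms as
well, because both sums are zero. The last claim follows from uniqueness.
\end{proof}

\section{A proof of theorem \ref{main}}

For an edge path $\gamma$ in $K$ which crosses the face pairings
$\phi_1,\dots,\phi_n$ in this order, put
$h(\gamma)=g_{\phi_n}\cdots g_{\phi_1}$.

\subsection{The representation}\label{rep}
Let $\gamma$ be the loop \eqref{around} around an edge. By \eqref{g},
\[
g_{\phi_m}v_{i_m}=\frac{\br{j_{m+1},k_{m+1}}}{\br{j_m,l_m}}\,v_{i_{m+1}},
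\qquad
g_{\phi_m}v_{j_m}=\frac{\br{i_{m+1},k_{m+1}}}{\br{i_m,l_m}}\,v_{j_{m+1}} .
\]
Hence $h(\gamma)$ multiplies the basis vectors $v_{i_1}$ and $v_{j_1}$ by
\[
\lambda=\prod_{m=1}^n\frac{\br{j_m,k_m}}{\br{j_m,l_m}}
\qquad\text{and}\qquad
\mu=\prod_{m=1}^n\frac{\br{i_m,k_m}}{\br{i_m,l_m}}
\]
respectively. By \eqref{cross}, $\mu/\lambda=x_1\cdots x_n=1$. So $h$ is a
scalar on the boundary of every 2-cell of $K$, and it induces a
homomorphism
\[
\rho:\pi_1(M)=\pi_1(K)\longrightarrow PGL(2,R).
\]
Moving the base point only conjugates $\rho$.

\subsection{Loop edges}\label{loop}
Suppose the edge $ij$ of a tetrahedron becomes a loop $e$ in $M$. Then
there are corners $i=p_0,p_1,\dots,p_n=j$ and face pairings
$\phi_1,\dots,\phi_n$ with $\phi_m(p_{m-1})=p_m$. These face pairings form
a loop $\gamma$ in $K$.

The loop $\gamma$ is freely homotopic in $M$ to $e$, run from $j$ to $i$.
To see this, let $c_m$ be the segment to $p_m$ from the center of its
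tetrahedron. Copies of two tetrahedra glued along one face form a ball, so
the $m$-th edge of $\gamma$ is homotopic to $c_m^{-1}c_{m-1}$ with fixed
ends. Thus $\gamma\simeq c_n^{-1}c_0$, which is freely homotopic to
$c_0c_n^{-1}$. The latter runs from $j$ to $i$ inside one tetrahedron.

By \eqref{g}, $g_{\phi_m}$ sends $v_{p_{m-1}}$ to a unit multiple of
$v_{p_m}$. Therefore $h(\gamma)v_i$ is a unit multiple of $v_j$. As
$v_i,v_j$ is a basis and $R\neq0$, the matrix $h(\gamma)$ is not a scalar.
So $\rho(e)\ne1$, and theorem \ref{main} is proved. \qed

\begin{rmk}
The same argument gives the extension to pseudo 3-manifolds in
\cite[Theorem 4.1]{Luo}. Allow arbitrary vertex links and unpaired faces,
and use only interior faces and edges in $K$ and in definition \ref{eqn}.
Let $M^*$ be $M$ minus small open neighborhoods of the vertices. The
inclusion $K\subset M^*$ is a homotopy equivalence, so \S\ref{rep} gives a
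representation of $\pi_1(M^*)$.

Suppose a truncated edge $ij$ were homotopic in $M^*$, with fixed ends, to
a path in a vertex link. In general position, that path crosses a chain of
triangles of the link, that is, of corners $i=p_0,\dots,p_n=j$ as in
\S\ref{loop}. The associated loop $\gamma$ is then null-homotopic in
$M^*$, although $h(\gamma)$ is not a scalar. This is impossible. Hence
each lift of an edge to the universal cover of $M^*$ joins two different
components of the preimage of the vertex links.
\end{rmk}

\section{Non-commutative rings}

We prove theorem \ref{noncomm}. Scalars are no longer central, so we
remove them by passing to the symmetric square. Regard the column vectors
$R^3$ as a right $R$-module, with matrices acting on the left.

For a tetrahedron $\sigma$ with $a=x(q_{01})$, the subring $R_\sigma$
generated by $a$, $a^{-1}$ and $(1-a)^{-1}$ is commutative. Choose vectors
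$v_i\in R_\sigma^2$ as in lemma \ref{vectors}. Multiply them as linear
forms in two variables:
\[
(s,t)^t\,(s',t')^t=(ss',\ st'+ts',\ tt')^t\in R_\sigma^3\subset R^3 .
\]
For distinct corners $i,j,k$ of $\sigma$ put
\[
u_{ij}=v_iv_j\,\br{i,j}^{-1}=-u_{ji},\qquad w_{ijk}=u_{ik}-u_{ij}.
\]
Multiplying \eqref{cramer} by $v_i$ gives
\begin{equation}\label{w}
w_{ijk}=-v_i^2\,\frac{\br{j,k}}{\br{i,j}\br{i,k}} .
\end{equation}
So by \eqref{cross}, for a positive ordering $(i,j,k,l)$,
\begin{equation}\label{turn}
w_{ijl}=w_{ijk}\,x(q_{ij}),\qquad w_{jil}=w_{jik}\,x(q_{ij})^{-1}.
\end{equation}

Since $v_i,v_j$ is a basis of $R_\sigma^2$, the vectors
$v_i^2,v_iv_j,v_j^2$ form a basis of $R_\sigma^3$, and hence of $R^3$. By
\eqref{w} the same holds for $w_{ijk},u_{ij},w_{jik}$, and therefore for
$u_{ij},u_{ik},u_{jk}$. Thus each face pairing $\phi:i\mapsto i'$
determines a unique $G_\phi\in GL(3,R)$ with
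\[
G_\phi\,u_{ij}=u_{i'j'}
\]
for all distinct corners $i,j$ of the face. Clearly
$G_{\phi^{-1}}=G_\phi^{-1}$ and $G_\phi w_{ijk}=w_{i'j'k'}$. Define
$H(\gamma)=G_{\phi_n}\cdots G_{\phi_1}$ for edge paths $\gamma$ as before.

Let $\gamma$ be the loop \eqref{around}, and put $y_m=w_{i_mj_mk_m}$ and
$z_m=w_{j_mi_mk_m}$. By \eqref{turn},
\[
G_{\phi_m}(y_mx_m)=y_{m+1},\qquad G_{\phi_m}z_m=z_{m+1}x_m .
\]
So $H(\gamma)$ fixes $u_{i_1j_1}$, sends $y_1x_1\cdots x_n$ to $y_1$, and
sends $z_1$ to $z_1x_n\cdots x_1$. The two equations in definition
\ref{eqn}(2) now give $H(\gamma)=I$. Hence $H$ induces a homomorphism
$\pi_1(M)\to GL(3,R)$.

Finally, by \eqref{w}, $G_\phi$ sends $v_i^2$ to $v_{i'}^2$ times a unit.
For the loop $\gamma$ of \S\ref{loop}, it follows that
$H(\gamma)v_i^2\in v_j^2R$. As $v_i^2$ and $v_j^2$ belong to one basis,
$H(\gamma)\ne I$. \qed

\section{The group $PSL(2,R)$ and an example}

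Let $R$ be commutative again. The class of a matrix in $PGL(2,R)$ lies in
$PSL(2,R)$ if and only if its determinant is a square.

\begin{prop}\label{psl}
The homomorphism $\rho$ of theorem \ref{main} takes values in $PSL(2,R)$
if all $x(q)$ are squares in $R$, or if $H^1(M;\mathbf Z/2\mathbf Z)=0$.
In general, the conclusion of theorem \ref{main} holds with target
$PSL(2,R')$ for a commutative ring $R'\supset R$ which is a free
$R$-module of finite rank.
\end{prop}

\begin{proof}
By the proof of lemma \ref{face},
\[
\det g_\phi=\frac{\br{i',j'}\br{j',k'}\br{k',i'}}{\br{i,j}\br{j,k}\br{k,i}} .
\]
Each bracket is, up to sign, one of $1$, $a=x(q)$ and $1-a=x(q')^{-1}$.
Also $-1=x(q)x(q')x(q'')$. So $\det g_\phi$ is a square if all the values
of $x$ are. Next, $\det\rho$ is a homomorphism from $\pi_1(M)$ to the
group of units modulo squares. That group has exponent at most $2$, so
$\det\rho$ is trivial if $H^1(M;\mathbf Z/2\mathbf Z)=0$.

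For the last statement we adjoin square roots, as is done in \cite{FGT}.
Take one variable $t_q$ for each quad, let $R'$ be the quotient of
$R[\{t_q\}]$ by the relations $t_q^2=x(q)$, and apply theorem \ref{main}
and the first statement over $R'$.
\end{proof}

The following example shows that some such qualification is necessary.

\begin{example}\label{lens}
Take one tetrahedron with the face pairings $(0,1,2)\mapsto(1,2,3)$ and
$(2,3,0)\mapsto(3,0,1)$. Both are restrictions of an odd permutation, so
they reverse orientation. The quotient has one vertex and two edges,
\[
\alpha=\{01,12,23,30\},\qquad \beta=\{02,13\}.
\]
The vertex link has $4$ vertices, $6$ edges and $4$ triangles, so it is a
sphere, and the quotient is a closed 3-manifold $M$. (It is the lens space
$L(4,1)$.) The two faces give the relations $\alpha^2=\beta$ and
$\alpha^2=\beta^{-1}$. Thus $\pi_1(M)$ is cyclic of order $4$, generated
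by $\alpha$.

Both edges have even degree, so the constant function $x=-1$ solves
Thurston equation in the field $F_3$ of three elements. But
$PSL(2,F_3)\cong A_4$ has no element of order $4$. Hence every
homomorphism $\pi_1(M)\to PSL(2,F_3)$ sends the loop edge $\beta=\alpha^2$
to the identity. By contrast, formula \eqref{g} assigns to the first face
pairing the matrix
$\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, which has
determinant $-1$ and order $4$ in $PGL(2,F_3)$.
\end{example}

\end{document}
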